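# Linear bounds for the tautological rings of all strata of differentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen showed that the tautological ring of a stratum of $k$-differentials is generated by one divisor class $\eta$, or by the $\psi$-classes at the poles of order $k$. We prove that these generators satisfy no relation up to degree $(g-3)/10$ on every non-hyperelliptic component of every stratum of genus $g\ge33$. We also prove the Chen–Larson conjecture $\eta^{\lfloor g/3\rfloor+1}=0$ for all strata of holomorphic $k$-differentials with $g\ge 30$. For arbitrary signatures we prove vanishing in degree $g/3+O(\sqrt g)$.

## 1. Introduction

We work over $\mathbb C$, with rational Chow and cohomology groups. Let $g\ge2$ and $k\ge1$, and let $\mu=(m_1,\dots,m_n)$ be integers with sum $k(2g-2)$. The stratum $\mathcal P^k(\mu)\subset\mathcal M_{g,n}$ is the locus where $\sum m_ip_i\sim kK_C$. Let $\eta$ be the class of the line bundle spanned by the $k$-differential. The tautological ring $R^*$ is the subring of the Chow ring generated by $\eta$ and the $\kappa$- and $\psi$-classes.

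Chen [C1] proved that $R^*$ is a quotient of
$$F_\mu=\mathbb Q[\eta,\psi_1,\dots,\psi_n]\big/\big(\eta-(m_i+k)\psi_i\big)_{1\le i\le n}.$$
This ring is $\mathbb Q[\eta]$ if no $m_i$ equals $-k$, and $\mathbb Q[\psi_i:m_i=-k]$ otherwise.

Call a connected component $X$ of the stratum **$d$-free** if $F_\mu^j\to H^{2j}(X)$ is injective for all $j\le d$. Then $R^j(X)=F^j_\mu$ for $j\le d$. Call $X$ *non-hyperelliptic* if its general curve is not hyperelliptic.

### Previous results

* Chen and Larson [CL, Theorem 1.1] proved that a stratum with $N$ simple zeros has no relations in degrees at most $\min(g/3,\,N-g-1)$. For holomorphic abelian differentials, $N-g-1$ improves to $N-g$. They and Tosteson [T] also computed the stable cohomology when there are many simple zeros. These results do not reach strata with at most $g$ simple zeros.
* Chen [C2, Corollary 1.4] proved that $\eta\ne0$ in the rational Picard group of every non-hyperelliptic component of holomorphic abelian differentials with $g\ge6$. This is a statement in degree one.
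* Chen and Larson conjectured that $\eta^{\lfloor g/3\rfloor+1}=0$ whenever no $m_i$ equals $-k$. They verified this by computer for holomorphic abelian strata with $g\le30$ [CL, Conjecture 1.4 and Theorem 1.5]. For arbitrary signatures, [C1] gives vanishing in degree about $g$.

### New results

**Theorem A.** *Let $g\ge33$, and let $k$ and $\mu$ be arbitrary. Every non-hyperelliptic component of $\mathcal P^k(\mu)$ is $\lfloor (g-3)/10\rfloor$-free.*

For example, $\eta^{\lfloor (g-3)/10\rfloor}$ is nonzero in the cohomology of both spin components of the minimal stratum $\mathcal P^1(2g-2)$. On its hyperelliptic component $\eta=0$ [C1], so the hypothesis is needed.

**Theorem B.** *If $g\ge30$ and all $m_i\ge0$, then $\eta^{\lfloor g/3\rfloor+1}=0$ in the Chow ring of $\mathcal P^k(\mu)$, for every $k$.*

Together with the cases $g\le30$ from [CL], this proves the conjecture for all strata of holomorphic abelian differentials.

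**Theorem C.** *For all $g\ge2$, $k$ and $\mu$, we have $\eta^v=0$ in the Chow ring of $\mathcal P^k(\mu)$ whenever $3v-24\sqrt v\ge g+1$. In particular this holds for $v\ge g/3+5\sqrt g+65$.*

So, when there is no pole of order $k$, the top degree of the tautological ring of a non-hyperelliptic component grows linearly in $g$, uniformly in $k$ and $\mu$. In many cases we obtain the ring exactly.

**Corollary D.** *Let $g\ge30$ and all $m_i\ge0$. Suppose that $\mu$ has at least $4g/3+1$ simple zeros, or that some positive order $c\neq k$ occurs at least $4g/3+3$ times. Then*
$$R^*(\mathcal P^k(\mu))=\mathbb Q[\eta]/(\eta^{\lfloor g/3\rfloor+1}).$$

This follows from Theorem B, combined with [CL, Theorem 1.1] in the first case and Proposition 2.1 below in the second.

I do not claim that the constant $1/10$ is optimal. The exact conjecture for meromorphic signatures is not proved here.

**Methods.** Section 2 extends the excision argument of [CL] from simple zeros to repeated zeros or poles, using roots of line bundles and a transfer. Section 3 degenerates an arbitrary stratum to two curves, one with many simple zeros and one with many equal poles.

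The idea of reducing vanishing to the nonvanishing of a power series coefficient is from [CL]. We determine the sign of the coefficient using Airy functions. I recall, but cannot give a reference for, a computer-assisted treatment of this coefficient problem for $k=1$. The proof here is independent of it.

## 2. Signatures with a repeated order

We use three standard facts.

**(S) Stable cohomology** (Harer, Madsen–Weiss, Looijenga, Boldsen; see [CL, Theorem 2.1]). The map $\mathbb Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]\to H^*(\mathcal M_{g,n})$ is injective in cohomological degrees $\le 2g/3$. It is surjective in degrees $\le(2g-2)/3$.

**(W) Weights** (Deligne; see [CL, §2.1]). On a smooth Deligne–Mumford stack, call the classes in $W_iH^i$ *pure*. Restriction to an open substack is surjective on pure classes. If $Y\to Z$ is a proper map of smooth stacks, then a pure class on $Z$ that vanishes off the image is the pushforward of a pure class on $Y$.

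**(D) Dimension.** If the integers $j,c_1,\dots,c_n$ are not all zero, the locus $\sum c_ip_i\sim jK_C$ in $\mathcal M_{g,n}$ has dimension at most $2g-2+n$. For $j\ne0$ see [BCGGM1]. For $j=0$ this follows by counting branch points with Riemann–Hurwitz.

**Proposition 2.1.** *Let $d\ge1$, $g\ge3d$ and $N\ge g+d+3$. Let $\mu=(m_1,\dots,m_n,c^N)$ be a signature in genus $g$. Assume either that $c\notin\{0,k,-k\}$, or that $c=k=1$ and the total pole order of $\mu$ is not $1$. Then $\mathcal P^k(\mu)$ has a $d$-free component.*

*Proof.* **Step 1: roots.** Put $\mathcal M=\mathcal M_{g,n}\times\mathbb P^d$, $T=\mathcal O_{\mathbb P^d}(-1)$ and $\eta=c_1(T)$. Let $\pi:\mathcal C\to\mathcal M$ be the universal curve, with sections $S_i$, and put $K=c_1(\omega_\pi)$.

Let $\mathcal B$ be a connected component of the stack over $\mathcal M$ parametrizing line bundles $L$ on the curve together with an isomorphism
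$$L^{c}\cong\omega_\pi^k\Big(-\sum m_iS_i\Big)\otimes T^{-1}.$$
It is a finite gerbe over a finite étale cover of $\mathcal M$. The universal bundle $L$ on $\mathcal C_{\mathcal B}$ has fibre degree $N$. The rational classes
$$\lambda=c_1(L)=\frac{kK-\sum m_iS_i-\eta}{c},\qquad \lambda_i=\lambda|_{S_i}=\frac{(m_i+k)\psi_i-\eta}{c}$$
are pulled back from $\mathcal C$ and $\mathcal M$ respectively.

**Step 2: removing a small locus.** On a fibre $C$, let $\Delta$ be either a marked point $p_i$, or $2x$ with $x$ unmarked. Any divisor $E\in|K_C-L+\Delta|$ gives a relation
$$(c-k)K_C\sim c(E-\Delta)-\sum m_ip_i. \tag{1}$$
It involves at most $2g+1-N$ unmarked points. Call it trivial if $c=k$ and the right side is the zero divisor.

By (D), the pointed curves admitting a nontrivial relation (1) form a set of codimension at least
$$(3g-3+n)-(2g-2+n+2g+1-N)=N-g-2\ge d+1.$$
Remove the preimage of its closure from $\mathcal B$, and call the result $\mathcal B^\circ$. Then $H^i(\mathcal B)=H^i(\mathcal B^\circ)$ for $i\le2d$.

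By our hypotheses, a trivial relation can occur only if $c=k=1$ and all $m_i\ge0$. In that case $h^1(L)=h^1(L(-\Delta))=1$ over $\mathcal B^\circ$. In all other cases both numbers are $0$. Hence $V=\pi_*L$ is a vector bundle on $\mathcal B^\circ$, and every evaluation map $H^0(L)\to H^0(L|_\Delta)$ is surjective.

Let $V^\circ\subset V$ consist of the sections that are nonzero at every $p_i$. Its complement is a union of hyperplane subbundles, with classes $\lambda_i$. Let
$$Y=\{(s,x)\in V^\circ\times_{\mathcal B}\mathcal C_{\mathcal B}:\ s\text{ vanishes to order at least }2\text{ at }x\}.$$
Here $x$ is necessarily unmarked. So $Y$ is open in a vector bundle over an open substack of $\mathcal C_{\mathcal B}$. It is proper over $V^\circ$. It is also the transverse zero locus of a section of the first jet bundle of $L$, so its class is
$$\gamma=\lambda(\lambda+K).$$

Let $U\subset V^\circ$ be the complement of the image of $Y$. It is nonempty and connected, since $\dim Y=\dim V-1$. Taking the $N$ simple zeros of $s$ defines a map $U\to\mathcal P^k(\mu)/\mathfrak S_N$. This map respects the $\psi_i$. It also respects $\eta$, because $\omega_\pi^k(-\sum m_iS_i-c\operatorname{div}s)\cong T$.

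**Step 3: excision and transfer.** Suppose that $P\in\mathbb Q[\eta,\psi_1,\dots,\psi_n]$ is homogeneous of degree $j\le d$ and vanishes in $H^{2j}(U)$. By (W), every pure class on $Y$ comes from $\mathcal C_{\mathcal B}$. Applying (W) to $Y\to V^\circ$ and then to the hyperplane subbundles gives
$$P=\pi_*(\gamma y)+\sum_i\lambda_iy_i\quad\text{in }H^{2j}(\mathcal B), \tag{2}$$
with $y\in H^{2j-2}(\mathcal C_{\mathcal B})$ and $y_i\in H^{2j-2}(\mathcal B)$.

Push (2) forward to $\mathcal M$ and divide by the degree of $\mathcal B\to\mathcal M$. Since $P$, $\gamma$ and the $\lambda_i$ are pullbacks, we obtain an identity of the same form on $\mathcal M$, now with $y\in H^{2j-2}(\mathcal C)$ and $y_i\in H^{2j-2}(\mathcal M)$. Thus we need no information about the cohomology of $\mathcal B$.

**Step 4: the stable computation.** Put $\bar\kappa_a=\pi_*K^{a+1}$ and let $\Lambda$ be the polynomial ring $\mathbb Q[\eta,\psi_1,\dots,\psi_n,\bar\kappa_1,\bar\kappa_2,\dots]$. We have $2j-2\le(2g-2)/3$, so the $y_i$ come from $\Lambda$ by (S). Apply (S) to $\mathcal C\setminus\bigcup S_i=\mathcal M_{g,n+1}\times\mathbb P^d$ and use the Gysin sequence. This shows that $y$ is a $\Lambda$-linear combination of the $S_i$ and the powers of $K$. Now
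$$\pi_*(\gamma S_i)=\lambda_i(\lambda_i+\psi_i),$$
$$\pi_*(\gamma K^a)=\frac{k(k+c)}{c^2}\,\bar\kappa_{a+1}+\big(\text{a polynomial in }\eta,\psi_i,\bar\kappa_1,\dots,\bar\kappa_a\big)\qquad(a\ge0).$$

By (S), $\Lambda$ injects into $H^*(\mathcal M)$ in degrees $\le d$. Hence $P$ lies in the ideal of $\Lambda$ generated by the $\lambda_i$ and the polynomials $\pi_*(\gamma K^a)$. Since $k(k+c)\ne0$, the latter generators simply eliminate $\bar\kappa_1,\bar\kappa_2,\dots$ in turn. The quotient by this ideal is therefore $\mathbb Q[\eta,\psi_1,\dots,\psi_n]/(\lambda_i)$, which equals $F_\mu$ because $c\neq-k$. So $P=0$ in $F_\mu$.

Thus $F_\mu$ injects, in degrees $\le d$, into the cohomology of the component of $\mathcal P^k(\mu)/\mathfrak S_N$ to which $U$ maps. Any component of $\mathcal P^k(\mu)$ above it is a finite étale cover, and is therefore $d$-free. ∎

## 3. Proof of Theorem A

Put $d=\lfloor(g-3)/10\rfloor\ge3$. A component consisting of $e$-th powers, with $e\mid k$, is a component of $\mathcal P^{k/e}(\mu/e)$, and this identification only rescales $\eta$. So it suffices to treat primitive components. We may assume that the stratum is nonempty. In particular, if $k=1$ then the total pole order is not $1$.

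### 3.1. A boundary divisor

We use the multi-scale compactification ([BCGGM2] for $k=1$; [CMZ, §§1–3] in general). It is a compact complex orbifold with normal crossing boundary and a map to $\overline{\mathcal M}_{g,n}$.

A two-level graph $\Gamma$ without horizontal edges determines an open boundary stratum $D_\Gamma$. It is a smooth divisor in the open set $\mathcal P^k(\mu)\cup D_\Gamma$. Its points are the twisted differentials of type $\Gamma$ satisfying the global residue condition, up to scaling each level, together with finite discrete data. These data are a gluing of the canonical covers and a class of prong-matchings.

Put $N=4d+3$ and $J=g-6d+1$, so that $J\ge N+1$. Let $\Gamma$ have one upper and one lower vertex, both of genus $3d$, joined by $J$ edges. Its genus is $g$.

If $k=1$, place the poles of $\mu$ on the upper vertex and the other markings on the lower vertex. If $k\ge2$, place all markings on the lower vertex. Let $p\ge0$ be the total pole order on the upper vertex. Give the upper ends of the edges the orders
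$$(b_1,\dots,b_J)=(1^N,\ b,\ 0^{J-N-1}),\qquad b=k(6d-2)+p-N\ge2d-5>0.$$
Give the lower ends the orders $-b_e-2k$. This defines signatures $\mu_+$ and $\mu_-$ in genus $3d$.

The global residue condition [BCGGM1, Definition 1.4] is automatic:

* If $k\ge2$, the upper differential has a simple zero, so it is not a $k$-th power.
* If $k=1$ and $p>0$, the upper component contains a marked pole.
* If $k=1$ and $p=0$, the condition is the residue theorem on the lower component.

Let $D'\to D_\Gamma$ be the finite étale cover that labels the nodes. We get a finite surjective map
$$D'\to\mathcal P^k(\mu_+)\times\mathcal P^k(\mu_-).$$
Both sides have pure dimension $2g-4+n$, or $2g-3+n$ if $k=1$ and $p=0$. So each component of $D'$ surjects onto a component of the product.

Proposition 2.1 applies to $\mu_+$ with $c=1$, and to $\mu_-$ with $c=-2k-1$. Fix $d$-free components $X_\pm\subset\mathcal P^k(\mu_\pm)$. Call a component $X$ of $\mathcal P^k(\mu)$ *adjacent* if its closure contains the image of a component $D'_0\subset D'$ lying over $X_+\times X_-$.

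### 3.2. Adjacent components are $d$-free

First we construct graded $\mathbb Q[\eta_\pm]$-linear maps
$$\rho_\pm:H^*(X_\pm)\to F_{\mu_\pm}/F_{\mu_\pm}^{>d}$$
that are the identity on $F_{\mu_\pm}^{\le d}$. They are zero in odd degrees and in degrees above $2d$.

If $\mu_\pm$ contains $-k$, then $\eta_\pm$ acts as zero on both sides, and any graded linear retraction will do. Otherwise, choose a linear form $\tau$ on $H^{2d}(X_\pm)$ with $\tau(\eta_\pm^d)=1$, and set
$$\rho_\pm(y)=\tau(\eta_\pm^{d-j}y)\,\eta_\pm^j\qquad\text{for }y\in H^{2j}(X_\pm),\ j\le d.$$

The cotangent classes at the two branches of the node $e$ are
$$\psi_e^+=\frac{\eta_+}{b_e+k},\qquad\psi_e^-=-\frac{\eta_-}{b_e+k}. \tag{3}$$
Hence $F_{\mu_+}\otimes F_{\mu_-}/(\eta_+-\eta_-)=F_\mu$. By the Künneth formula, $\rho_+\otimes\rho_-$ induces a linear map
$$\rho:H^*(X_+\times X_-)\to F_\mu/F_\mu^{>d}.$$
It kills all multiples of $\eta_+-\eta_-$. It sends each polynomial in $\psi_1,\dots,\psi_n$ to its class in $F_\mu/F_\mu^{>d}$.

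Now let $X$ be adjacent, and let $\mathcal N$ be the normal bundle of $D_\Gamma$, pulled back to $D_0'$. The boundary of $\overline{\mathcal M}_{g,n}$ pulls back to a divisor on $\mathcal P^k(\mu)\cup D_\Gamma$ supported on $D_\Gamma$, with positive multiplicities. So, for some $a>0$, equation (3) gives
$$a\,c_1(\mathcal N)=-\sum_e(\psi_e^++\psi_e^-)=(\eta_--\eta_+)\sum_e\frac1{b_e+k}. \tag{4}$$

Suppose that $P\in F_\mu^j$, with $j\le d$, vanishes in $H^{2j}(X)$. Write $P$ as a polynomial in the $\psi_i$. It then extends over the boundary. By the Gysin sequence, its extension across $D_\Gamma\cap\overline X$ is a pushforward from that divisor. By the self-intersection formula and (4), its pullback to $D'_0$ is divisible by $\eta_+-\eta_-$.

Pushing forward along the finite surjection $D'_0\to X_+\times X_-$ gives
$$P\in(\eta_+-\eta_-)\,H^*(X_+\times X_-).$$
Applying $\rho$ shows that $P=0$ in $F_\mu$. So $X$ is $d$-free.

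### 3.3. Reaching every component

Components are classified in [KZ, Bo, La, CG, AA]. In our genus range, and up to relabelling points of equal order, a nonempty stratum has one primitive non-hyperelliptic component, except in two cases:

* $k$ is odd and all orders are even;
* $k=1$, the poles are exactly two simple poles, and all other orders are even.

In these cases there are two such components, distinguished by an Arf invariant. To define it, let $w(\beta)$ be the winding number of $\xi(\beta',\dots,\beta')\in\mathbb C^*$ along a simple closed curve $\beta$, where $\xi$ is the $k$-differential. The quadratic form is $q(\beta)=w(\beta)+1\bmod 2$. In the second case one first truncates the two infinite cylinders and glues them together.

Relabelling preserves $d$-freeness. So it remains to show that adjacent components are primitive and non-hyperelliptic, and that they realize both Arf invariants. Let $\alpha$ be the vanishing cycle of an edge with $b_e=1$. Then $w(\alpha)=\pm(k+1)$.

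*Primitivity.* If $\xi$ is an $e$-th power with $e\mid k$, then $e$ divides $w(\alpha)$. Hence $e=1$.

*Non-hyperellipticity.* A stable limit of hyperelliptic curves has an involution whose quotient has arithmetic genus zero. Two smooth curves of positive genus meeting in more than two points admit no such involution.

*Parity.* This argument is known; compare [CSS, W]. Let $k$ be odd. Keep the twisted differential fixed and change the prong-matching at $\alpha$ by one step. This reglues the neck by a rotation through $\pm2\pi/(k+1)$, and changes $w(\beta)$ by $\alpha\cdot\beta$ modulo $2$. The Arf invariant therefore changes by $q(\alpha)=k+2\equiv1\pmod 2$. Both boundary points lie over $X_+\times X_-$, so both parities occur among adjacent components.

This proves Theorem A. ∎

## 4. A vanishing criterion

If some $m_i=-k$, then $\eta=0$ and there is nothing to prove in Theorem C. So assume from now on that all $a_i=(m_i+k)/k$ are nonzero. Put $\theta=\eta/k$. Then
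$$\sum(a_i-1)=2g-2,\qquad\psi_i=\theta/a_i.$$
On the universal curve, $K_{\log}=K+\sum S_i$ equals $\theta+\sum a_iS_i$, and $K_{\log}S_i=0$. Therefore
$$\kappa_j:=\pi_*K_{\log}^{j+1}=(2g-2+n)\,\theta^j .$$
This is the formula used in [CL]; the first arXiv version of [C1] omits this $\theta^j$ term.

Define
$$A(t)=\sum_{j\ge0}\frac{(6j)!}{(2j)!(3j)!}\Big(\frac t{432}\Big)^j,\qquad B(t)=\sum_{j\ge0}\frac{1+6j}{1-6j}\,\frac{(6j)!}{(2j)!(3j)!}\Big(\frac t{432}\Big)^j,$$
$$R=\frac BA,\qquad G(t)=\prod_{i=1}^n\frac{A(t/a_i)}{A(t)^{a_i}}.$$
Write $\log A=\sum c_jt^j$. Direct expansion gives
$$\log A=\tfrac5{36}(t+t^2)+O(t^3),\qquad\log R=-\tfrac13(t+t^2)+O(t^3). \tag{5}$$

We use Pixton's relations, proved in cohomology in [PPZ] and in Chow in [J]. Restricted to $\mathcal M_{g,n}$, they include the following. If $I\subset\{1,\dots,n\}$ and $3v-g-1-|I|$ is a nonnegative even integer, then
$$[t^v]\ \exp\Big(-\sum_jc_j\kappa_jt^j\Big)\prod_{i\notin I}A(\psi_it)\prod_{i\in I}B(\psi_it)=0. \tag{6}$$

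**Lemma 4.1.** *If $l\ge0$ and $3v-g-1-l$ is a nonnegative even integer, then $\big([t^v]\,GR^l\big)\,\theta^v=0$ in the Chow ring of $\mathcal P^k(\mu)$.*

*Proof.* Restrict (6) to $\mathcal P^k(\mu,0^l)$, taking $I$ to be the $l$ new points. This gives the identity on that stratum.

It remains to see that pullback along the map forgetting one point of order $0$ is injective. This map is the universal curve with its sections removed. If $y$ pulls back to zero, then $\pi^*y$ is supported on the sections. So $\pi_*(K_{\log}\,\pi^*y)=0$, and this class is a positive multiple of $y$. ∎

## 5. Proof of Theorem B

Now all $a_i\ge1$. Put $r=\lfloor g/3\rfloor+1\ge11$. Let $\delta=1$ if $g\equiv1\pmod3$, and $\delta=0$ otherwise. Set
$$M=\frac{g-1+\delta}3,\qquad\varepsilon=r-M\in\{\tfrac23,\tfrac43\}.$$
We have $3r-g-1-\delta\in\{0,2\}$. By Lemma 4.1, it suffices to prove
$$[t^r]\,GR^\delta<0. \tag{7}$$

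### Step 1: Airy functions

For $z\neq0$ with $|\arg z|\le\pi$, put $y=(3z/4)^{2/3}$ and
$$f(z)=2\sqrt\pi\,y^{1/4}e^{z/2}\operatorname{Ai}(y),\qquad f_1(z)=-2\sqrt\pi\,y^{-1/4}e^{z/2}\operatorname{Ai}'(y).$$
We use the following classical facts [DLMF, §§9.2, 9.7, 9.9, 9.11].

**(a)** The functions $f$ and $f_1$ have no zeros and are positive for $z>0$. As $z\to\infty$ they have the asymptotic expansions $A(-1/z)$ and $B(-1/z)$, uniformly in $|\arg z|\le\pi$. By §9.7(iv), the error after the leading term is at most three times the first neglected term:
$$|f-1|\le\frac5{12|z|},\qquad|f_1-1|\le\frac7{12|z|}.$$

**(b)** On the upper bank $z=se^{i\pi}$, with $x=(3s/4)^{2/3}$, the connection formula 9.2.11 gives
$$f=\sqrt\pi\,x^{1/4}e^{-s/2}(\operatorname{Bi}+i\operatorname{Ai})(x),\qquad f_1=\sqrt\pi\,x^{-1/4}e^{-s/2}(\operatorname{Bi}'+i\operatorname{Ai}')(x).$$

**(c)** We have $\operatorname{Ai}\operatorname{Bi}'-\operatorname{Ai}'\operatorname{Bi}=1/\pi$, $\operatorname{Bi}(0)=\sqrt3\operatorname{Ai}(0)$ and $\operatorname{Bi}'(0)=-\sqrt3\operatorname{Ai}'(0)$. Moreover,
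$$W(x):=\operatorname{Ai}(x)^2+\operatorname{Bi}(x)^2=\pi^{-3/2}\int_0^\infty u^{-1/2}e^{xu-u^3/12}\,du,$$
so $W'>0$ and $W''>0$.

On the upper bank, define
$$\varphi(s)=\arg f=\arctan\frac{\operatorname{Ai}(x)}{\operatorname{Bi}(x)},\qquad\chi(s)=-\arg\frac{f_1}f=\arctan\frac2{\pi W'(x)}.$$
Then (b) and (c) give
$$p(s):=-\varphi'(s)=\frac1{2\pi\sqrt x\,W(x)}=\frac{e^{-s}}{2|f|^2},\qquad\sin\chi=\frac{e^{-s}}{|f||f_1|}.$$
So $\varphi$, $p$ and $\chi$ all decrease to $0$, with $\varphi(0)=\pi/6$ and $\chi(0)=\pi/3$.

For $s\ge4$, (a) gives $43/48\le|f|\le53/48$ and $|f_1|\ge41/48$. Hence
$$\tfrac25e^{-s}\le p(s),\ \varphi(s)\le\tfrac58e^{-s},\qquad\chi(s)\le3e^{-s}\qquad(s\ge4), \tag{8}$$
where the two-sided bound applies to both $p$ and $\varphi$.

### Step 2: a positive measure

Put $h(z)=(f_1/f)^\delta\prod_if(a_iz)/f(z)^{a_i}$. Its asymptotic expansion is $GR^\delta$ at $t=-1/z$. On the upper bank its argument is $-\Phi(s)$, where
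$$\Phi(s)=\sum_i\big(a_i\varphi(s)-\varphi(a_is)\big)+\delta\chi(s).$$
Since $a_i\ge1$ and $p$ decreases, $\Phi$ decreases from $\pi M$ to $0$. For $a\ge 1$ we also have
$$(a-1)\varphi(s)\le a\varphi(s)-\varphi(as)\le(a-1)\big(\varphi(s)+sp(s)\big).$$
With (8), this gives
$$\tfrac25(2g-2)e^{-s}\le\Phi(s)\le\tfrac{15}4M(1+s)e^{-s}\qquad(s\ge4). \tag{9}$$

Let $d\sigma=-\Phi'(u)\,du/\pi$, a positive measure of mass $M$ on $(0,\infty)$. The function $\log h$ is $O(1/z)$ at infinity and grows logarithmically at $0$. Cauchy's formula on the slit plane and an integration by parts give
$$\log h(z)=\frac1\pi\int_0^\infty\frac{\Phi(u)}{z+u}\,du=\int\log\Big(1+\frac uz\Big)\,d\sigma(u). \tag{10}$$
In particular, $\log|h(-s)|=\int\log|1-u/s|\,d\sigma(u)$.

Comparing the expansion of (10) with (5), we find the moments
$$M_1:=\int u\,d\sigma=\tfrac5{36}\sum(a_i-a_i^{-1})+\tfrac\delta3,\qquad M_2:=\int u^2d\sigma=\tfrac5{18}\sum(a_i-a_i^{-2})+\tfrac{2\delta}3.$$
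For $a\ge1$ we have $a-1\le a-a^{-1}\le2(a-1)$ and $a-a^{-2}\le\frac32(a-a^{-1})$. Therefore
$$\tfrac56M\le M_1\le\tfrac53M,\qquad M_2\le3M_1. \tag{11}$$

Finally, integrate $z^{r-1}h(z)$ around a keyhole contour. The large circle extracts the coefficient of $z^{-r}$ in the asymptotic expansion of $h$. The small circle contributes nothing in the limit, since $h=O(|z|^{-M})$ at $0$ and $M<r$. We obtain
$$[t^r]\,GR^\delta=-\frac1\pi\int_0^\infty s^{r-1}|h(-s)|\sin\Phi(s)\,ds. \tag{12}$$
We show that this integral is positive. Each numerical bound below that depends on $r$ is worst at $r=11$.

### Step 3: the negative part

Put $s_0=r/3+1/2$, so $s_0>4$. By (9),
$$\Phi(s_0)\le\tfrac{15}4\big(r-\tfrac23\big)\big(\tfrac r3+\tfrac32\big)e^{-r/3-1/2}<3.11<\pi.$$
So the integrand in (12) is nonnegative for $s\ge s_0$.

Consider the convex function $Q(s)=M^{-1}\int(s-u)^2d\sigma(u)$. By (11),
$$Q(0)\le5,\qquad Q(s_0)\le s_0^2-\tfrac56(2s_0-3)\le(s_0-\tfrac12)^2.$$
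Hence $Q\le(r/3)^2$ on $[0,s_0]$. On that interval, Jensen's inequality and (10) give
$$s^M|h(-s)|\le Q(s)^{M/2}\le(r/3)^M.$$
Consequently
$$\int_0^{s_0}s^{r-1}|h(-s)|\,ds\le\frac1\varepsilon\Big(1+\frac3{2r}\Big)^{\varepsilon}\Big(\frac r3\Big)^r<1.64\Big(\frac r3\Big)^r. \tag{13}$$

### Step 4: the positive part

On $[r,r+4]$, inequality (9) and $2g-2\ge6r-8$ give $2.1\,re^{-s}\le\Phi(s)<0.01$. So $\sin\Phi(s)\ge2re^{-s}$ there.

Let $\mathbb E$ denote the average over $s\in[r,r+4]$. Using $\log(1+v)\ge v-v^2/2$ for $v\geq0$, we get
$$\mathbb E\big[(r-1)\log s-s\big]\ge(r-1)\log r-r-\frac{14}{3r},\qquad \frac{14}{3r}<0.43.$$

To bound $\mathbb E\log|h(-s)|$, split the measure $\sigma$ at $u=2r/3$.

*The range $u\le2r/3$.* We have $\log(1-v)\ge-v-v^2$ for $0\le v\le2/3$. Also $\mathbb E s^{-2}=1/(r(r+4))\le(r+1)^{-2}$, and hence $\mathbb Es^{-1}\le(r+1)^{-1}$. By (11), this range contributes at least
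$$-\frac{M_1}{r+1}-\frac{M_2}{(r+1)^2}\ge-\frac{5r(r+4)}{3(r+1)^2}>-1.91.$$

*The range $u>2r/3$.* For every $u$ we have $\mathbb E\log|s-u|\ge\log2-1$, the value at the midpoint $u=r+2$. Also $\mathbb E\log s\le\log(r+2)$. The range has mass $\Phi(2r/3)/\pi$. By (9), it contributes at least
$$-\frac{15}{4\pi}\,r\Big(1+\frac{2r}3\Big)e^{-2r/3}\big(\log(r+2)+1-\log2\big)>-0.21.$$

Jensen's inequality now gives
$$\int_r^{r+4}s^{r-1}|h(-s)|\sin\Phi\,ds\ge8e^{-2.55}\Big(\frac re\Big)^r>0.62\Big(\frac re\Big)^r>1.8\Big(\frac r3\Big)^r,$$
where the last step uses $(3/e)^{11}>2.95$. This exceeds (13). So the integral in (12) is positive, which proves (7) and Theorem B. ∎

## 6. Proof of Theorem C

We combine the relations of Lemma 4.1 so that only the constant term $G(0)=1$ matters. For $w\ge0$, define
$$V_w=\operatorname{span}_{\mathbb Q}\{t^jR^l:\ j,l\ge0,\ \ w-3j-l\in2\mathbb Z_{\ge0}\}\subset\mathbb Q[[t]].$$
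Then $V_wV_{w'}\subset V_{w+w'}$, and $R\in V_1$ is a unit.

Suppose that $H\in V_w$ has order exactly $v$ at $t=0$, and that $w\le3v-g-1$. Multiplying by a power of $R$, we may assume $w=3v-g-1$. For each monomial $t^jR^l$ of $H$, apply Lemma 4.1 in degree $v-j$ and multiply by $\theta^j$. Summing gives $([t^v]GH)\,\theta^v=0$. The coefficient is the leading coefficient of $H$, so $\theta^v=0$.

Theorem C therefore follows from Lemma 6.2 below. We first need a zero estimate, proved by a standard argument from transcendence theory.

**Lemma 6.1.** *If $P\in\mathbb C[t,Y]$ is nonzero of total degree at most $w$, then $\operatorname{ord}_tP(t,R(t))\le w(w+1)$.*

*Proof.* The function $u=\operatorname{Ai}'/\operatorname{Ai}$ satisfies $u'+u^2=x$. Its asymptotic expansion is $-\sqrt x\,R(t)$ with $t=-\frac34x^{-3/2}$. Hence
$$2t^2R'=R^2-1+\tfrac23tR. \tag{14}$$

Equation (14) has no algebraic solution. Indeed, one would give an algebraic solution of $u'+u^2=x$. Every solution of that equation is the logarithmic derivative of an entire function, so an algebraic solution is rational. But for rational $u$, the function $u'+u^2$ cannot have a simple pole at infinity.

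Since $w(w+1)$ is superadditive, we may assume that $P$ is irreducible. We may also assume that $P$ involves $Y$, as the other case is immediate. Put
$$P_1=2t^2P_t+(Y^2-1+\tfrac23tY)P_Y.$$
If $P$ divided $P_1$, a root $Y(t)$ of $P$ would be an algebraic solution of (14). So $P$ and $P_1$ are coprime.

If $t^v$ divides $P(t,R)$, it also divides $P_1(t,R)=2t^2\frac d{dt}P(t,R)$. Then $\mathbb C[t,Y]/(P,P_1)$ surjects onto $\mathbb C[t]/(t^v)$. Bézout's theorem gives $v\le w(w+1)$. ∎

**Lemma 6.2.** *For every integer $v\ge0$, some $V_w$ with $w\le24\sqrt v$ contains a series of order exactly $v$.*

*Proof.* For $v\le5$, take $t^v\in V_{3v}$. For $v\ge6$ we use induction. Let $w\ge2$ be the largest integer with $w(w+1)\le v$. Then $\sqrt v<w+3/2$.

By Lemma 6.1, the monomials spanning $V_w$ are linearly independent. Their number is the number of partitions of $w$ into parts $1,2,3$, which is the integer nearest to $(w+3)^2/12$. So $V_w$ contains a nonzero series of order
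$$v'\ge\dim V_w-1\ge\frac{w^2+6w-7}{12}\ge\frac{w(w+3/2)}{12}>\frac{w\sqrt v}{12}.$$
Lemma 6.1 also gives $v'\le v$. Therefore
$$w\le\frac{12v'}{\sqrt v}\le24\big(\sqrt v-\sqrt{v-v'}\big).$$
Multiply this series by the series of order $v-v'$ supplied by induction. ∎

Finally, the inequality $3v-24\sqrt v\ge g+1$ is equivalent to
$$v\ge32+\frac{g+1}3+8\sqrt{\frac{g+49}3}.$$
The right side is less than $g/3+5\sqrt g+65$. This proves Theorem C. ∎
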